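# Simon's conjecture for two-bridge knots by ping-pong

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Boileau, Boyer, Reid and Wang that a two-bridge knot group surjects onto only finitely many knot groups. Their proof relies on gauge theory and on essential surfaces associated with ideal points of character varieties. We replace both by a counting argument and ping-pong on a Bass–Serre tree.

## 1. Introduction

All knots are in $S^3$, and groups are counted up to isomorphism.

**Theorem** (Boileau–Boyer–Reid–Wang [BBRW, Theorem 1.2]). *The group of a two-bridge knot surjects onto only finitely many knot groups.*

Nothing is assumed about the epimorphisms. The difficulty is that, a priori, an epimorphism may kill the longitude and send a meridian to a non-peripheral element.

### Previous work

We know of two proofs of the theorem.

The original proof [BBRW] counts torus knot targets with the Alexander polynomial and hyperbolic targets with the character variety. Most of the work goes into excluding satellite targets. That step uses:

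- Kronheimer and Mrowka's gauge-theoretic existence theorem for $\mathrm{SU}(2)$ representations [KM];
- the Culler–Shalen theory of ideal points [CS];
- the boundary slope theorem [CGLS, Theorem 2.0.3];
- Hatcher and Thurston's theorem that two-bridge knots are small [HT];
- Riley's computation of the longitude in parabolic representations.

Agol and Liu [AL] later proved Simon's conjecture for all knots. They use volume bounds from presentation length, factorization through extended drillings, Scott cores and acylindrical accessibility.

For epimorphisms that respect peripheral structure in various senses, see [BRW] and [SW]. Callahan [Ca] derived the theorem conditionally from a conjecture of Reid on conjugate generators. The later characterization of epimorphisms between two-bridge knot groups in [ALSS] takes [BBRW] as an input.

### What is new

The theorem is not new. The contribution is a direct proof, in Section 5, that a two-bridge knot group cannot surject onto the group of a satellite knot with a hyperbolic JSJ piece. The key step is Lemma 5, which uses the abelianization to bound the overlap of the axes of two conjugate elements. The other satellite targets are counted together with the torus knots.

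As a result, none of the five ingredients listed above is needed, nor are the methods of [AL]. The longitude never appears. The deep input that remains is Thurston's hyperbolization theorem, which both earlier proofs also use. We do not reprove the supplementary result [BBRW, Corollary 1.3] that the targets are themselves two-bridge.

Sections 3 and 4 adapt the two counting arguments of [BBRW], the second in Riley's coordinates [R2]. Actions on trees have been used to study two-generator groups by Kapovich–Weidmann [KW] and Boileau–Weidmann [BW]; see also Bleiler–Jones [BJ]. We follow their viewpoint but use none of their results.

## 2. Setup and standard facts

The group of a two-bridge knot $K$ has a presentation [R1]
$$G=\langle a,b\mid R\rangle,\qquad R=waw^{-1}b^{-1},\qquad w=a^{\epsilon_1}b^{\epsilon_2}\cdots a^{\epsilon_{2m-1}}b^{\epsilon_{2m}},\quad \epsilon_i=\pm1 .$$
We use only two features of it. The generators $a,b$ are conjugate in $G$, and $R$ is *alternating*: it is a non-empty product of blocks $a^{\pm1}b^{\pm1}$, with independent signs.

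Let $\varphi:G\to H$ be an epimorphism onto the group of a knot $K'$. The unknot contributes only the group $\mathbb Z$, so assume that $K'$ is non-trivial. Put
$$x=\varphi(a),\qquad y=\varphi(b).$$
These are conjugate generators of $H$. Like every knot group, $H$ is torsion-free and has abelianization $\mathbb Z$. Hence there is a homomorphism $h:H\to\mathbb Z$ with $h(x)=h(y)=1$.

Besides the basic theory of groups acting on trees [Se], we use the following classical facts.

**(F1) Geometric decomposition** [JS, Jo, Th]. The exterior of $K'$ can be cut along a finite, possibly empty, family of incompressible, non-boundary-parallel tori so that each piece is Seifert fibred or has an interior with a complete hyperbolic metric of finite volume.

**(F2) Graph knots** [Go, So]. If all the pieces are Seifert fibred, then $K'$ is obtained from non-trivial torus knots by repeated connected sum and cabling. We call knots so obtained *graph knots*.

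**(F3) Alexander polynomials** [BZ]. Let $d(J)$ be the degree of the Alexander polynomial of a knot $J$. If $\Gamma$ is the group of $J$, then $d(J)=\dim_{\mathbb Q}\big((\Gamma'/\Gamma'')\otimes\mathbb Q\big)$. Moreover,
$$d(J_1\# J_2)=d(J_1)+d(J_2),\qquad d(J_{r,s})=r\,d(J)+(r-1)(|s|-1).$$
Here $J_{r,s}$ is the $(r,s)$-cable of $J$, with winding number $r\ge2$ and $\gcd(r,s)=1$. Torus knots are the cables of the unknot.

**(F4) Hyperbolic structures deform** (Thurston; see [CS, Propositions 3.1.1 and 3.2.1]). A hyperbolic knot group has a faithful irreducible representation $\sigma_0$ into $\mathrm{SL}_2(\mathbb C)$ that is the limit of irreducible representations $\sigma_1,\sigma_2,\dots$, none conjugate to $\sigma_0$.

**(F5) Traces** (Vogt, Fricke; see also [CS, Proposition 1.5.2]). Suppose two representations of the free group on $a,b$ into $\mathrm{SL}_2(\mathbb C)$ give the same traces to $a$, $b$ and $ab$. If one of them is irreducible, they are conjugate.

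**(F6) Ping-pong** (Klein). Let a group act on a set with disjoint non-empty subsets $X,Y$. If $g_1,g_2$ have infinite order, and $g_1^kY\subset X$ and $g_2^kX\subset Y$ for all $k\neq0$, then $\langle g_1,g_2\rangle$ is free of rank two.

By (F1) and (F2), one of the following holds:

1. $K'$ is a graph knot.
2. $K'$ is hyperbolic.
3. The exterior of $K'$ has at least two pieces, and one of them is hyperbolic.

Propositions 1 and 2 show that the first two cases give finitely many groups $H$. Proposition 3 shows that the third case does not occur. Together they prove the theorem.

## 3. Graph knot targets

**Proposition 1.** *$G$ surjects onto the groups of only finitely many graph knots.*

*Proof.* An epimorphism $G\to H$ maps $G'/G''$ onto $H'/H''$, so $d(K')\le d(K)$. It therefore suffices to show that only finitely many graph knots have a given value of $d$.

By (F3), every graph knot has $d>0$. Hence a connected sum or cable of graph knots has strictly larger $d$ than the knots from which it is formed. Also, the parameters $r,|s|$ of a non-trivial torus knot, or of a cable of a graph knot, are at most $d+1$. The claim follows by induction on $d$. ∎

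## 4. Hyperbolic targets

**Proposition 2.** *$G$ surjects onto only finitely many hyperbolic knot groups.*

*Proof.* Let $F$ be the free group on $a,b$. For $z=(s,u)\in\mathbb C^*\times\mathbb C$, define $\rho_z:F\to\mathrm{SL}_2(\mathbb C)$ by
$$\rho_z(a)=\begin{pmatrix}s&1\\0&s^{-1}\end{pmatrix},\qquad \rho_z(b)=\begin{pmatrix}s&0\\u&s^{-1}\end{pmatrix}.$$
For $z=(1,4)$ this pair is conjugate to Sanov's pair $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right),\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, which freely generates a free group. So
$$V=\{z:\rho_z(R)=1\}$$
is a proper algebraic subset of the surface $\mathbb C^*\times\mathbb C$, and it contains only finitely many irreducible curves. For each such curve $D$, put $N_D=\bigcap_{z\in D}\ker\rho_z$. We show that if $K'$ is hyperbolic, then $H\cong F/N_D$ for some $D$.

Let $N$ be the kernel of $F\to G\to H$. Then $W=\{z:N\subset\ker\rho_z\}$ is an algebraic subset of $V$. Take representations $\sigma_j\to\sigma_0$ of $H$ as in (F4), and regard them as representations of $F$. Choose $z_j=(s_j,u_j)$ with
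$$s_j+s_j^{-1}=\operatorname{tr}\sigma_j(a),\qquad s_j^2+s_j^{-2}+u_j=\operatorname{tr}\sigma_j(ab),$$
selecting the roots $s_j$ so that $z_j\to z_0$.

Since $x$ and $y$ are conjugate, $\operatorname{tr}\sigma_j(b)=\operatorname{tr}\sigma_j(a)$. By (F5), $\rho_{z_j}$ is conjugate to $\sigma_j$. Hence all the $z_j$ lie in $W$, and $z_j\ne z_0$ for $j\geq1$. Thus $z_0$ is not isolated in $W$, so it lies on an irreducible curve $D\subset W$. As $\sigma_0$ is faithful on $H$,
$$N\subset N_D\subset\ker\rho_{z_0}=N .$$
So $H\cong F/N_D$. ∎

## 5. Satellite targets with a hyperbolic piece

**Proposition 3.** *If the exterior of $K'$ has at least two pieces, then none of them is hyperbolic.*

Suppose to the contrary that $M$ is a hyperbolic piece and is not the only piece. Cut the exterior along just those tori of the decomposition that lie in $\partial M$. Let $T$ be the Bass–Serre tree of the resulting splitting of $H$, with edges of length one. The tori are incompressible and not boundary-parallel, so each edge group is a proper subgroup of both adjacent vertex groups. Hence $H$ fixes no vertex of $T$.

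Colour the vertices corresponding to $M$ black and the others white. Tori in $S^3$ separate, so every edge has one black end and one white end. The action preserves the colours.

A *branch* at a vertex $v$ is a component of $T\setminus\{v\}$. A *turn* is an unordered pair of distinct edges that meet at a **black** vertex.

The stabilizer $H_v$ of a black vertex $v$ is a copy of $\pi_1M$, which we view as a discrete torsion-free subgroup of $\mathrm{PSL}_2(\mathbb C)$. The edges at $v$ correspond to horospheres bounding the universal cover of $M$. Identify each edge with the centre of its horosphere. Then:

> $(*)$ The edges at $v$ are, $H_v$-equivariantly, distinct points of $\mathbb C\cup\{\infty\}$. Every non-trivial element of $H_v$ that fixes one of them is parabolic.

A parabolic element has only one fixed point. If an element of $H$ preserves a turn, its square fixes both edges of the turn and is therefore trivial. Since $H$ is torsion-free, we obtain:

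> $(**)$ $H$ acts freely on the set of turns.

### 5.1. The generators are translations

**Lemma 4.** *The element $x$ fixes no vertex of $T$.*

*Proof.* Otherwise $x$ and its conjugate $y$ have non-empty fixed subtrees. These are disjoint, because $H$ fixes no vertex. Let $[p,q]$ be the shortest path from the fixed subtree of $x$ to that of $y$. Let $X$ be the branch at $q$ containing $p$, and let $Y$ be the branch at $p$ containing $q$. Then $X\cup Y=T$.

The elements $x^{\pm1}$ fix $p$ and move the first edge of $[p,q]$, so they carry $Y$ to other branches at $p$. Thus $x^{\pm1}Y\subset X\setminus\{p\}$. Likewise $y^{\pm1}X\subset Y$. Every alternating word in $x,y$ therefore maps $X$ into $X\setminus\{p\}$. This contradicts $R(x,y)=1$. ∎

So $x$ translates along a line $L\subset T$, its axis. The translation length is even, say $2n$, because colours are preserved.

Write $y=gxg^{-1}$. Replacing $g$ by $gx^{-h(g)}$, we may assume that $h(g)=0$. Also $g\ne1$, since $H$ is not cyclic. The axis of $y$ is $L'=gL$. Put
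$$I=L\cap L'.$$

We will show that $H$ is free of rank two. This contradicts the fact that its abelianization is $\mathbb Z$.

### 5.2. The axes overlap in at most one period

A line in $T$ makes one turn at each of its black vertices. A *window* of the line is a set of $n$ consecutive turns.

**Lemma 5.** *The length of $I$ is at most $2n$. If it equals $2n$, then both ends of $I$ are black.*

*Proof.* By $(**)$, we can assign an integer $\eta(\tau)$ to every turn $\tau$ so that
$$\eta(t\tau)=\eta(\tau)+h(t)\qquad\text{for all }t\in H.$$
Indeed, choose one turn in each orbit, give it the value $0$, and extend by this formula. The *weight* of a finite set of turns is the sum of $\eta$ over the set. Since $h(g)=0$, the element $g$ preserves weights.

List the turns of $L$ in order as $\tau_i$, $i\in\mathbb Z$, so that $x\tau_i=\tau_{i+n}$. Moving a window one step forward replaces some $\tau_i$ by $x\tau_i$, and so raises the weight by $h(x)=1$. Thus *different windows of $L$ have different weights*.

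Suppose $L$ and $L'=gL$ had a window $\Omega$ in common. Then $\Omega$ and $g^{-1}\Omega$ would be windows of $L$ of equal weight, so $g\Omega=\Omega$. Some positive power of $g$ would then fix a turn. By $(**)$ and torsion-freeness, $g=1$, which is false.

Hence $I$ has at most $n-1$ black interior vertices. A segment has at least $n$ such vertices if it is longer than $2n$, or if it has length $2n$ and white ends. Finally, the two ends of a segment of length $2n$ have the same colour. ∎

### 5.3. Overlap shorter than a period

Suppose $I$ is empty or has length less than $2n$. This is the usual ping-pong situation for two translations (see [CM]), and we recall the argument.

Let $\pi,\pi'$ be the nearest-point projections of $T$ onto $L,L'$. Put $P=\pi(L')$ and $P'=\pi'(L)$. Both sets equal $I$ if $I\neq\emptyset$, and both are single points otherwise. The sets
$$X=\pi^{-1}(L\setminus P),\qquad Y=(\pi')^{-1}(L'\setminus P')$$
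are non-empty. They are disjoint, because the shortest path from a point of $Y$ to $L$ meets $L'$ and hence ends in $P$.

For $k\ne0$ we have $x^kP\cap P=\emptyset$, since $P$ is shorter than $2n$. As $\pi(x^kY)\subset x^kP$, it follows that $x^kY\subset X$. Likewise $y^kX\subset Y$. By (F6), $H=\langle x,y\rangle$ is free of rank two.

### 5.4. Overlap of exactly one period

By Lemma 5, the remaining case is $I=[v,xv]$ with $v$ black. Choose $y_1\in\{y,y^{-1}\}$ so that $y_1v=xv$, and put
$$c=y_1^{-1}x\in H_v .$$
Then $H=\langle x,c\rangle$, and we play ping-pong with this pair.

Let $e$ be the edge of $I$ at $v$. Let $f$ and $f'$ be the other edges at $v$ of $L$ and $L'$, respectively. The two lines separate at both ends of $I$, so $f\ne f'$ and $xe\ne y_1e$. The edge of $I$ at $xv$ equals both $xf$ and $y_1f'$. Therefore
$$ce\neq e,\qquad cf=f'\ne f. \tag{1}$$

**Lemma 6.** *For every $k\ne0$, the sets of edges $\{c^ke,c^kf\}$ and $\{e,f\}$ are disjoint.*

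*Proof.* By (1), $c\ne1$, so $c^k\ne1$ for $k\neq0$. If $c^k$ fixed $e$, it would fix the turn $\{e,ce\}$, contrary to $(**)$. In the same way, $c^k$ does not fix $f$. It remains to show that $f\ne c^ke$ for every integer $k$.

First, *the turns $\{e,f\}$ and $\{e,f'\}$ lie in the same $H$-orbit.* A window of $L$ contains exactly one turn from each $\langle x\rangle$-orbit of turns of $L$. So all windows of $L$, and hence also all windows of $L'=gL$, represent the same $H$-orbits with the same multiplicities. The $n-1$ turns inside $I$ are completed to a window of $L$ by $\{e,f\}$, and to a window of $L'$ by $\{e,f'\}$. Cancelling the $n-1$ common turns proves the assertion.

Now suppose $f=c^ke$. Then $f'=c^{k+1}e$ by (1), so some $t\in H_v$ takes $\{e,c^ke\}$ to $\{e,c^{k+1}e\}$. Let $Q$ be the stabilizer of $e$. If $te=e$ and $tc^ke=c^{k+1}e$, then $c^{k+1}\in Qc^kQ$. Otherwise $tc^ke=e$ and $te=c^{k+1}e$, and then $c^{k+1}\in Qc^{-k}Q$.

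Using $(*)$, normalize so that $e=\infty$. The elements of $Q$ then have the form $\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. For $\gamma\in\mathrm{PSL}_2(\mathbb C)$, let $\beta(\gamma)$ be the square of its lower-left entry. This number is unchanged by inverting $\gamma$, or by multiplying $\gamma$ on either side by an element of $Q$. Hence
$$\beta(c^{k+1})=\beta(c^k). \tag{2}$$
Also $\beta(c)\ne0$, because $ce\ne e$.

Since $H_v$ is discrete and torsion-free, $c$ is either parabolic or loxodromic. In the second case, write its trace as $\pm2\cosh\theta$ with $\operatorname{Re}\theta\neq0$. For all $j\in\mathbb Z$, the Cayley–Hamilton identity gives, respectively,
$$\beta(c^j)=j^2\beta(c)\qquad\text{or}\qquad\beta(c^j)=\frac{\sinh^2 (j\theta)}{\sinh^2\theta}\,\beta(c).$$
Both contradict (2), since $(k+1)^2-k^2=2k+1\ne0$ and
$$\sinh^2((k+1)\theta)-\sinh^2(k\theta)=\sinh((2k+1)\theta)\,\sinh\theta\ne0 .$$
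This proves the lemma. ∎

Let $X$ be the union of the two branches at $v$ determined by $e$ and $f$, and let $Y$ be the union of the other branches at $v$. Let $k\ne0$. Lemma 6 gives $c^kX\subset Y$. Points of $Y$ project to $v$ on $L$, so points of $x^kY$ project to $x^kv\ne v$. Hence $x^kY\subset X$. By (F6), $H=\langle x,c\rangle$ is free of rank two.

In every case, then, $H$ is free of rank two, which is impossible for a knot group. This proves Proposition 3, and with it the theorem. ∎

## References

[AL] I. Agol and Y. Liu, Presentation length and Simon's conjecture, *J. Amer. Math. Soc.* 25 (2012), 151–187.

[ALSS] S. Aimi, D. Lee, S. Sakai and M. Sakuma, Classification of parabolic generating pairs of Kleinian groups with two parabolic generators, arXiv:2001.11662.

[BBRW] M. Boileau, S. Boyer, A. W. Reid and S. Wang, Simon's conjecture for two-bridge knots, *Comm. Anal. Geom.* 18 (2010), 121–143.

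[BJ] S. A. Bleiler and A. C. Jones, On two-generator satellite knots, arXiv:math/9703206.

[BRW] M. Boileau, J. H. Rubinstein and S. Wang, Finiteness of 3-manifolds associated with non-zero degree mappings, arXiv:math/0511541.

[BW] M. Boileau and R. Weidmann, The structure of 3-manifolds with two-generated fundamental group, *Topology* 44 (2005), 283–320.

[BZ] G. Burde and H. Zieschang, *Knots*, 2nd ed., de Gruyter, 2003.

[Ca] J. Callahan, Conjugate generators of knot and link groups, arXiv:0806.3452.

[CGLS] M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, Dehn surgery on knots, *Ann. of Math.* 125 (1987), 237–300.

[CM] M. Culler and J. W. Morgan, Group actions on $\mathbb R$-trees, *Proc. London Math. Soc.* 55 (1987), 571–604.

[CS] M. Culler and P. B. Shalen, Varieties of group representations and splittings of 3-manifolds, *Ann. of Math.* 117 (1983), 109–146.

[Go] C. McA. Gordon, Dehn surgery and satellite knots, *Trans. Amer. Math. Soc.* 275 (1983), 687–708.

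[HT] A. Hatcher and W. Thurston, Incompressible surfaces in 2-bridge knot complements, *Invent. Math.* 79 (1985), 225–246.

[Jo] K. Johannson, *Homotopy equivalences of 3-manifolds with boundaries*, Lecture Notes in Math. 761, Springer, 1979.

[JS] W. Jaco and P. B. Shalen, Seifert fibered spaces in 3-manifolds, *Mem. Amer. Math. Soc.* 21 (1979), no. 220.

[KM] P. B. Kronheimer and T. S. Mrowka, Dehn surgery, the fundamental group and SU(2), *Math. Res. Lett.* 11 (2004), 741–754.

[KW] I. Kapovich and R. Weidmann, Two-generated groups acting on trees, *Arch. Math.* 73 (1999), 172–181.

[R1] R. Riley, Parabolic representations of knot groups, I, *Proc. London Math. Soc.* 24 (1972), 217–242.

[R2] R. Riley, Nonabelian representations of 2-bridge knot groups, *Quart. J. Math. Oxford* 35 (1984), 191–208.

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[So] T. Soma, The Gromov invariant of links, *Invent. Math.* 64 (1981), 445–454.

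[SW] D. S. Silver and W. Whitten, Knot group epimorphisms, II, arXiv:0806.3223.

[Th] W. P. Thurston, Three dimensional manifolds, Kleinian groups and hyperbolic geometry, *Bull. Amer. Math. Soc.* 6 (1982), 357–381.
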